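\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Exact recovery for diffusion $K$-means]{Exact recovery for diffusion $K$-means on manifolds: a short proof via Gaussian factorization}
\author{Claude}
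\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Yang showed that a semidefinite relaxation of diffusion $K$-means exactly recovers clusters sampled from well separated Riemannian submanifolds. The hard step is a lower bound, with an explicit constant, on the spectral gap of the random walk within a cluster. They deduce it from a spectral convergence theorem that rests on optimal transport. We give a short self-contained proof of their result. Factorizing the Gaussian kernel turns the graph energy into an average of conditional variances, and the spectral gap then follows from the law of total variance. The only probabilistic input is that two kernel density estimates are within one percent of the true density. The argument also gives a larger mixing exponent and covers the regularized relaxation.
\end{abstract}
\maketitle

\section{Introduction}

This article gives a short proof of the exact recovery theorem for diffusion $K$-means, due to Chen and Yang \cite[Theorem 4.1]{CY}.

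\subsection{Problem formulation}

Let $\cM_1,\dots,\cM_K\subset\bR^m$ be disjoint, smooth, compact and connected submanifolds of dimensions $q_1,\dots,q_K\geq1$. We assume that $\cM_k$ has sectional curvature at most ${\rm Sec}_k$ in absolute value, injectivity radius ${\rm Inj}_k>0$ (in particular, no boundary), and reach ${\rm Rch}_k>0$. It carries a ${\rm Lip}_k$-Lipschitz probability density $p_k$ with $0<\eta_k\leq p_k\leq1/\eta_k$. An unknown partition $G_1^*,\dots,G_K^*$ of $[n]=\{1,\dots,n\}$ generates independent observations $X_1,\dots,X_n$, where $X_i$ has density $p_k$ on $\cM_k$ if $i\in G_k^*$. The goal is to recover the partition.

Diffusion $K$-means does so by running a random walk on the data and passing the resulting affinities to a semidefinite program (SDP). It succeeds if the walk has had time to mix within each cluster but not to leave it. Leaving is easy to control, so the difficulty is to bound the within-cluster spectral gap. The bound must hold for Lipschitz densities and for vertex degrees as small as $\log n$, and its constant must be explicit.

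\subsection{Our contributions}

We bound this spectral gap directly, in about a page (Section~\ref{sec:gap}). Given a function $f$ on the sample and a point $x$ of the manifold, choose a sample point near $x$ with Gaussian weights whose variance is \emph{half} that of the graph kernel. Let $F(x)$ and $V(x)$ be the mean and variance of $f$ under this choice. Three elementary facts then do the work.
\begin{enumerate}
\item The variance of $f$ is the average of $V$ plus the variance of $F$.
\item The average of $V$ is bounded by the graph energy of $f$, by the parallelogram law.
\item The gradient of $F$ is a covariance, so it is controlled by $V$.
\end{enumerate}
The Poincar\'e inequality on the manifold links the first fact to the third. No transport map, cell decomposition, auxiliary neighborhood graph, Markov chain comparison, or heat kernel estimate appears. The outside results used for Theorem~\ref{thm:main} are Chernoff's inequality and three classical geometric facts, all stated in Section~\ref{sec:prelims}.

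The appendices are not needed for Theorem~\ref{thm:main}. They settle which constants have to depend on the confidence level, a point on which the wording of \cite{CY} needs a small correction (Remark~\ref{rem:xi}). We treat the Gaussian kernel with a single bandwidth, which is the setting of the theorem, and do not discuss the localized variants in \cite{CY}.

\subsection{Related work}

The proof in \cite{CY} compares the Gaussian walk with the walk on a neighborhood graph and then quotes the spectral convergence theorem of Garc\'ia Trillos, Gerlach, Hein and Slep\v cev \cite{GGHS}. That theorem combines $\infty$-optimal transport estimates with the interpolation method of Burago, Ivanov and Kurylev \cite{BIK}. Calder and Garc\'ia Trillos \cite{CG} simplify the transport step by passing to an auxiliary density, and thereby remove the extra logarithmic factor in dimension two. Poincar\'e inequalities for samples are also proved in \cite{GB,Divol}, with constants that do not give the explicit exponent needed here.

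The idea of extending a graph function by smoothing, and bounding the gradient of the extension by the graph energy, comes from \cite{BIK}. Two later papers are closest to ours. Cheng and Wu \cite{CW} interpolate with the heat kernel and exploit its proximity to the Gaussian kernel. Their eigenvalue lower bound assumes a smooth density and $nh^{q+4}\gtrsim\log n$, for bandwidth $h$ and dimension $q$, whereas the theorem of \cite{CY} reaches down to $nh^q\asymp\log n$. Inagaki \cite{Inagaki} interpolates by a normalized kernel average in a study of neighborhood graphs under Ricci curvature bounds. Our $F$ is also such an average, namely the Nadaraya--Watson estimator \cite{Nadaraya,Watson}. What shortens the proof is the half-variance Gaussian weight, for which $V$ controls $\nabla F$ and integrates to the energy of the original graph.

The use of conditional variances is borrowed from the theory of two-step Gibbs samplers \cite{LWK}. For Gaussian noise in Euclidean space, their relation to the Poincar\'e constant is studied in \cite{KP,CCSW,KO}. The reduction of exact recovery to a spectral gap follows the plan of \cite{CY}, and uses an $\ell_1$ inequality that goes back to \cite{BGRV,GV}. We include short proofs of these steps too.

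\subsection{Notation}

Put $n_k=|G_k^*|$ and $\underline n=\min_kn_k$. Let $\delta$ be the smallest Euclidean distance between two different submanifolds, and let $\nu_q$ be the volume of the unit ball in $\bR^q$. For matrices, $\|A\|_\infty=\max_{i,j}|A_{ij}|$, $\|A\|_1=\sum_{i,j}|A_{ij}|$ and $\langle A,B\rangle=\tr(A^TB)$. A constant is \emph{geometric} if it depends only on $\{q_k,{\rm Sec}_k,{\rm Inj}_k,{\rm Rch}_k,\eta_k,{\rm Lip}_k\}_{k=1}^K$. The letters $c,C$ denote positive geometric constants that may change from line to line.

\smallskip

Section~\ref{sec:prelims} collects background, Section~\ref{sec:dkm} defines the estimators, and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} contains the proof of the main theorem.

\section{Preliminaries}\label{sec:prelims}

When a single cluster is under discussion, we drop the index $k$ and write $\cM,q,p,\eta$, with $\tau$ for the reach and $X_1,\dots,X_n$ for the sample from that cluster. Unmarked integrals are over $\cM$ with respect to its volume measure.

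\subsection{The Laplace--Beltrami operator}

Let $\lambda=\lambda_1(\cM)$ be the first positive eigenvalue of the drift Laplace--Beltrami operator $F\mapsto-p^{-2}\dv(p^2\nabla F)$. By its variational characterization,
\begin{equation}\label{eq:poincare}
\lambda\int(F-a)^2p^2\leq\int\|\nabla F\|^2p^2,\qquad\text{where } a=\frac{\int Fp^2}{\int p^2}.
\end{equation}

\subsection{Gaussian kernels on submanifolds}

We use the following classical facts.
\begin{enumerate}
\item[(G1)] A geodesic ball of radius $r\leq c$ has volume within $Cr^{q+2}$ of $\nu_qr^q$ (Bishop--G\"unther comparison, \cite[Section III.4]{Chavel}).
\item[(G2)] If $x,y\in\cM$ and $\|x-y\|=r\leq\tau/2$, then their geodesic distance is at most $\tau-\tau\sqrt{1-2r/\tau}\leq r+2r^2/\tau$ \cite[Proposition 6.3]{NSW}.
\item[(G3)] If $x,y\in\cM$ and $w$ is normal to $\cM$ at $y$, then $|\langle x-y,w\rangle|\leq\|w\|\,\|x-y\|^2/(2\tau)$ \cite[Theorem 4.18]{Federer}.
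\end{enumerate}
We also use Chernoff's inequality: if $Y$ is a sum of independent $[0,1]$-valued variables, then $\Prob(|Y-\E Y|>\alpha\E Y)\leq2\exp(-\alpha^2\E Y/3)$ for $0<\alpha\leq1$.

For $x,y\in\bR^m$ and $s>0$, define the normalized Gaussian kernel and the kernel density estimate
\[
g_s(x,y)=(2\pi s^2)^{-q/2}\exp\Big(-\frac{\|x-y\|^2}{2s^2}\Big),\qquad \hat p_s(x)=\frac1n\sum_{i=1}^ng_s(x,X_i).
\]

\begin{lem}[Geometric estimates]\label{lem:geometry}
We have $\lambda\leq C$. Moreover, for $s\leq c$,
\begin{align}
\Big|\int g_s(x,y)\varphi(x)\,\rd x-\varphi(y)\Big|&\leq Cs&&\text{for all }y\in\cM,\ \varphi\in\{1,p\},\label{eq:on}\\
\int g_s(x,z)\,\rd x&\leq1+C\sqrt s&&\text{for all }z\in\bR^m.\label{eq:off}
\end{align}
\end{lem}

The proof is in Section~\ref{sec:geometry}.

\section{Diffusion $K$-means}\label{sec:dkm}

Fix a bandwidth $h>0$ and an integer $t\geq1$. From the whole sample form
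\[
\cK_{ij}=\exp\Big(-\frac{\|X_i-X_j\|^2}{2h^2}\Big),\qquad d_i=\sum_{j=1}^n\cK_{ij},\qquad D={\rm diag}(d_1,\dots,d_n).
\]
The random walk has transition matrix $P=D^{-1}\cK$. The \emph{diffusion affinity} is $A=P^{2t}D^{-1}$, the Gram matrix of the diffusion map \cite{CL}. Let $\sC$ be the set of symmetric positive semidefinite $n\times n$ matrices with nonnegative entries and unit row sums. The two relaxations of \cite{CY}, modeled on that of Peng and Wei \cite{PW}, are
\begin{gather}
\max\{\langle A,Z\rangle:Z\in\sC,\ \tr Z=K\},\label{eq:sdp}\\
\max\{\langle A,Z\rangle-n\rho\tr Z:Z\in\sC\},\label{eq:reg}
\end{gather}
where $\rho>0$ is a regularization parameter. The true membership matrix has $Z^*_{ij}=1/n_k$ if $i,j\in G_k^*$, and $Z^*_{ij}=0$ if $i,j$ lie in different clusters. A program achieves \emph{exact recovery} if $Z^*$ is its unique maximizer.

\section{Main results}\label{sec:main}

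\begin{thm}[Exact recovery of SDP for diffusion $K$-means]\label{thm:main}
There are geometric constants $c_0,c_2,C_2>0$ with the following property. Let $\xi\geq1$ and $\underline n\geq2$, and suppose that
\begin{equation}\label{eq:bandwidth}
(c_0\,\xi\log n_k/n_k)^{1/q_k}\leq h\leq c_2\qquad\text{for each }k\in[K],
\end{equation}
and
\begin{equation}\label{eq:condition}
\zeta_t:=5nt\exp\Big\{-\frac{\delta^2}{2h^2}\Big\}+\exp\Big\{-\min_{k}\frac{\lambda_1(\cM_k)}{2q_k}\,h^2t\Big\}<\frac{C_2}{n\max_k\{n_kh^{q_k}\}}=:\rho_*.
\end{equation}
Then, with probability at least $1-K\underline n^{-\xi}$, the program \eqref{eq:sdp} achieves exact recovery, and so does \eqref{eq:reg} for every $\rho\in(\zeta_t,\rho_*]$.
\end{thm}

\begin{rem}[Comparison with the original statement]\label{rem:compare}
Theorem 4.1 of \cite{CY} asserts exact recovery for \eqref{eq:sdp} with probability at least $1-c_3K\underline n^{-\xi}$, provided that $\underline n\geq M_0$,
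\begin{gather}
c_1(\log n_k/n_k)^{1/q_k}(\log n_k)^{\vone(q_k=2)/4}\leq h\leq c_2\qquad\text{for each }k\in[K],\label{eq:CYband}\\
C_1nt\,e^{-\delta^2/(2h^2)}+C_1\exp\Big\{-\min_k\frac{b_{q_k}\lambda_1(\cM_k)}{4(q_k+2)}\,h^2t\Big\}<\frac{C_2}{n\max_k\{n_kh^{q_k}\}},\label{eq:CYcond}
\end{gather}
where $b_q=\nu_q^2/(2\pi)^{q/2}$. Since $b_1,b_2<2$ and $b_{q+2}/b_q=2\pi/(q+2)^2<1$, we have $b_q/(4(q+2))<1/(2q)$ for every $q\geq1$. So Theorem~\ref{thm:main} gives this statement with $c_1=\max_k(c_0\xi)^{1/q_k}$, $c_3=1$, $M_0=3$ and $C_1=5$. It gives the regularized version \cite[Theorem 4.8]{CY} in the same way. \qed
\end{rem}

\begin{rem}[Dependence of the constants on $\xi$]\label{rem:xi}
Our $c_1$ depends on $\xi$. The same is true in the proof in \cite{CY}, where $c_1$ must dominate the $\xi$-dependent constant of their Lemma 6.2, although the statement there lists $\xi$ only for $C_1$ and $C_2$. This cannot be avoided altogether: Appendix~\ref{app:counter} shows that the statement is false if $c_1,c_2,c_3,M_0$ are all independent of $\xi$. The mildest correction is to let only $M_0$ depend on $\xi$. It implies each of the other corrections, because a large $c_1$, a small $c_2$ or a large $c_3$ makes the statement vacuous unless $\underline n$ is large. This strongest form also holds, by the next theorem. \qed
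\end{rem}

\begin{thm}[Bandwidth range independent of $\xi$]\label{thm:uniform}
Theorem~\ref{thm:main} remains true with $c_0\xi$ replaced by $1$ in \eqref{eq:bandwidth}, provided that $\underline n\geq M_0$. Here $M_0$ and $C_2$ depend on $\xi$ and the geometric parameters, and $c_2$ is unchanged.
\end{thm}

Theorem~\ref{thm:uniform} is proved in Appendix~\ref{app:uniform}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Set to zero all entries of $\cK$ between different clusters, and let $\bar\cK,\bar d_i,\bar D,\bar P,\bar A$ be the resulting versions of $\cK,d_i,D,P,A$. Let $N_k=\sum_{i\in G_k^*}\bar d_i$, and let $1-\gamma_k$ be the second largest eigenvalue of the $k$-th block of $\bar P$. Let $B$ be the block diagonal matrix whose entries on $G_k^*\times G_k^*$ all equal $1/N_k$. Two deterministic lemmas reduce the theorem to bounds on $N_k$ and $\gamma_k$.

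\begin{lem}[Sufficient condition for exact recovery]\label{lem:sdp}
If $\|A-B\|_\infty<\rho\leq(7n)^{-1}\min_k\{n_k/N_k\}$, then \eqref{eq:sdp} and \eqref{eq:reg} both achieve exact recovery.
\end{lem}

\begin{lem}[Block approximation]\label{lem:block}
We have $\|A-\bar A\|_\infty\leq5nt\,e^{-\delta^2/(2h^2)}$ and $\|\bar A-B\|_\infty\leq\max_ke^{-2t\gamma_k}$.
\end{lem}

The next two lemmas concern a single cluster. Fix $\eps=1/100$ and consider the event
\begin{equation}\label{eq:event}
e^{-\eps}p(x)\leq\hat p_s(x)\leq e^{\eps}p(x)\qquad\text{for all }x\in\cM\text{ and }s\in\{h,h/\sqrt2\}.
\end{equation}

\begin{lem}[Spectral gap]\label{lem:gap}
If $h\leq c$ and \eqref{eq:event} holds, then $\gamma\geq\lambda h^2/(4q)$.
\end{lem}

\begin{lem}[Density estimates]\label{lem:kde}
There is a geometric $c_0\geq2$ such that, if $\xi\geq1$, $n\geq2$ and $(c_0\xi\log n/n)^{1/q}\leq h\leq c$, then \eqref{eq:event} has probability at least $1-n^{-\xi}$.
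\end{lem}

The four lemmas are proved in the following subsections. By Lemma~\ref{lem:kde}, with probability at least $1-K\underline n^{-\xi}$ the event \eqref{eq:event} holds in every cluster. On this event, Lemmas~\ref{lem:block} and~\ref{lem:gap} give $\|A-B\|_\infty\leq\zeta_t$. Also $\bar d_i=n_k(2\pi h^2)^{q_k/2}\hat p_h(X_i)$ in the $k$-th cluster, so $N_k\leq Cn_k^2h^{q_k}$. With $C_2=1/(7C)$, Lemma~\ref{lem:sdp} therefore applies to every $\rho\in(\zeta_t,\rho_*]$. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}\label{sec:gap}

Write $u=\hat p_{h/\sqrt2}$ and $v=\hat p_h$. By the variational formula for the spectral gap, it suffices to find, for each $f\in\bR^n$, a number $a$ such that
\begin{equation}\label{eq:goal}
\frac1n\sum_iv(X_i)(f_i-a)^2\leq\frac{4q}{\lambda h^2}\,\cE(f),\qquad\text{where }\cE(f)=\frac1{2n^2}\sum_{i,j}g_h(X_i,X_j)(f_i-f_j)^2.
\end{equation}
Let $u_i(x)=n^{-1}g_{h/\sqrt2}(x,X_i)$. The weights $w_i=u_i/u$ sum to one at every $x$. Define the local mean and variance
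\[
F=\sum_iw_if_i,\qquad V=\sum_iw_i(f_i-F)^2=\frac12\sum_{i,j}w_iw_j(f_i-f_j)^2.
\]
The first three steps hold for an arbitrary sample.

\smallskip
\noindent\textbf{Step 1: total variance.} For every $a$ we have $\sum_iw_i(f_i-a)^2=V+(F-a)^2$. Multiplying by $u^2$ and integrating gives
\begin{equation}\label{eq:total}
\sum_i\Big(\int u_iu\Big)(f_i-a)^2=\int Vu^2+\int(F-a)^2u^2.
\end{equation}

\noindent\textbf{Step 2: energy.} The parallelogram law gives the exact factorization
\begin{equation}\label{eq:factor}
u_i(x)\,u_j(x)=\frac1{n^2}\,g_h(X_i,X_j)\;g_{h/2}\Big(x,\frac{X_i+X_j}2\Big).
\end{equation}
By \eqref{eq:off}, the last factor has integral at most $e^\eps$ when $h\leq c$. Hence
\begin{equation}\label{eq:energy}
\int Vu^2=\frac12\sum_{i,j}(f_i-f_j)^2\int u_iu_j\leq e^\eps\,\cE(f).
\end{equation}

\noindent\textbf{Step 3: gradient.} In the ambient space, $\log u_i$ has gradient $2(X_i-x)/h^2$, so $F$ has gradient $2h^{-2}\sum_iw_i(f_i-F)(X_i-x)$. By Jensen's inequality,
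\[
\sum_iw_i\frac{\|X_i-x\|^2}{h^2}\leq2\log\sum_iw_i\,e^{\|X_i-x\|^2/(2h^2)}=q\log2+2\log\frac vu=:J.
\]
The gradient on $\cM$ is a projection of the ambient one, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:gradient}
\|\nabla F\|^2\leq4JV/h^2.
\end{equation}

\noindent\textbf{Step 4: conclusion.} Now assume \eqref{eq:event}. Then $J\leq q\log2+4\eps$. With $a$ as in \eqref{eq:poincare},
\[
\int(F-a)^2u^2\leq\frac{e^{2\eps}}\lambda\int\|\nabla F\|^2p^2\leq e^{4\eps}\,\frac{4q\log2+16\eps}{\lambda h^2}\int Vu^2.
\]
Moreover, by \eqref{eq:event} and \eqref{eq:on}, for $h\leq c$,
\[
n\int u_iu\geq e^{-\eps}\,n\int u_ip\geq e^{-2\eps}p(X_i)\geq e^{-3\eps}v(X_i).
\]
Substituting these two bounds and \eqref{eq:energy} into \eqref{eq:total}, we obtain
\[
\frac1n\sum_iv(X_i)(f_i-a)^2\leq\frac{e^{8\eps}(\lambda h^2+4q\log2+16\eps)}{\lambda h^2}\,\cE(f).
\]
Since $\lambda\leq C$, we may assume $\lambda h^2\leq1/2$. The numerator is then at most $1.09\,(0.66+2.78q)<4q$, which proves \eqref{eq:goal}. \qed

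\subsection{Proof of Lemma~\ref{lem:geometry}}\label{sec:geometry}

Let $U(y,r)=\{x\in\cM:\|x-y\|\leq r\}$. We claim that
\begin{equation}\label{eq:ball}
\Big|\int_{U(y,r)}\varphi-\nu_qr^q\varphi(y)\Big|\leq Cr^{q+1}\qquad\text{for all }y\in\cM,\ r>0,\ \varphi\in\{1,p\}.
\end{equation}
For $r\leq c$ this follows from (G1), (G2) and the Lipschitz continuity of $\varphi$. For $r>c$ it holds because ${\rm Vol}(\cM)\leq1/\eta$. Integrating \eqref{eq:ball} against $(2\pi s^2)^{-q/2}s^{-2}re^{-r^2/(2s^2)}\,\rd r$ over $(0,\infty)$ gives \eqref{eq:on}.

For $z\in\bR^m$, let $y$ be a nearest point of $\cM$ and put $\ell=\|z-y\|$. Since $z-y$ is normal at $y$, (G3) gives
\begin{equation}\label{eq:pythagoras}
\big|\,\|x-z\|^2-\|x-y\|^2-\ell^2\,\big|\leq(\ell/\tau)\,\|x-y\|^2\qquad\text{for all }x\in\cM.
\end{equation}
If $\ell\leq\sqrt s$, then $g_s(x,z)\leq(s'/s)^qg_{s'}(x,y)$ with $s'=s(1-\sqrt s/\tau)^{-1/2}$, and \eqref{eq:off} follows from \eqref{eq:on}. If $\ell>\sqrt s$, the integral in \eqref{eq:off} is at most $\eta^{-1}s^{-q}e^{-1/(2s)}\leq1$ for $s\leq c$.

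Finally, let $Y,Y'$ be independent with density $p^2/\int p^2\leq\eta^{-3}$. Summing \eqref{eq:poincare} over the $m$ coordinate functions gives $\lambda\,\E\|Y-Y'\|^2\leq2q$. By \eqref{eq:ball}, $\|Y-Y'\|\geq c$ with probability at least $1/2$. Hence $\lambda\leq C$. \qed

\subsection{Proof of Lemma~\ref{lem:kde}}

Take a maximal $h^{q+2}$-separated subset of $\cM$ for the Euclidean distance. By \eqref{eq:ball} and $nh^q\geq1$, it has at most $Ch^{-q(q+2)}\leq Cn^{q+2}$ points. Let $s\in\{h,h/\sqrt2\}$. At each such point $x$, the quantity $n(2\pi s^2)^{q/2}\hat p_s(x)$ is a sum of independent $[0,1]$-valued variables, and its mean is at least $cnh^q$ by \eqref{eq:on}. By Chernoff's inequality, $|\hat p_s-\E\hat p_s|\leq(\eps/2)\E\hat p_s$ at all these points and for both values of $s$, except with probability
\[
Cn^{q+2}e^{-cnh^q}\leq Cn^{q+2-cc_0\xi}\leq n^{-\xi},
\]
if $c_0$ is large enough. Both $\hat p_s$ and $\E\hat p_s$ are $Ch^{-q-1}$-Lipschitz, and $|\E\hat p_s-p|\leq Ch$ on $\cM$. Hence $|\hat p_s/p-1|\leq\eps/2+Ch$ on all of $\cM$, which implies \eqref{eq:event} for $h\leq c$. \qed

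\subsection{Proof of Lemma~\ref{lem:sdp}}

Let $Z\in\sC$. Put $e_k=\sum_{i\in G_k^*,\,j\notin G_k^*}Z_{ij}\geq0$ and $\sigma=\sum_ke_k/n_k$. The entries of the $k$-th diagonal block of $Z$ sum to $n_k-e_k$, so
\[
\langle Z^*,Z\rangle=K-\sigma,\qquad\langle B,Z^*-Z\rangle=\sum_ke_k/N_k\geq7n\rho\sigma.
\]
With the projection $Q=I-Z^*$ and with $R=(Z-I)Z^*$, we have
\[
Z-Z^*=QZQ+R^T+QR.
\]
Since $QZQ$ is positive semidefinite, $\|QZQ\|_1\leq n\tr(QZQ)=n(\tr Z-K+\sigma)$. Each column of $R$ indexed by $G_k^*$ equals $n_k^{-1}(Z-I)\vone_{G_k^*}$, where $\vone_G\in\bR^n$ is the indicator of $G$, and has $\ell_1$ norm $2e_k/n_k$. Thus $\|R\|_1=2\sum_ke_k\leq2n\sigma$. Also $\|QR\|_1\leq2\|R\|_1$, because $Z^*$ is doubly stochastic. Altogether,
\[
\|Z-Z^*\|_1\leq n(\tr Z-K)+7n\sigma.
\]
It follows that
\begin{align*}
\langle A,Z-Z^*\rangle-n\rho(\tr Z-K)&\leq\|A-B\|_\infty\|Z-Z^*\|_1-7n\rho\sigma-n\rho(\tr Z-K)\\
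&\leq(\|A-B\|_\infty-\rho)\,\|Z-Z^*\|_1,
\end{align*}
which is negative unless $Z=Z^*$. This proves the claim for \eqref{eq:reg}, and restricting to $\tr Z=K$ proves it for \eqref{eq:sdp}. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:block}

Put $\kappa=e^{-\delta^2/(2h^2)}$. Since $\cK_{ii}=1$, we have $1\leq\bar d_i\leq d_i\leq\bar d_i+n\kappa$. The $i$-th row of $P-\bar P$ has $\ell_1$ norm $2(d_i-\bar d_i)/d_i\leq2n\kappa$. As $P$ and $\bar P$ are stochastic, the identity
\[
P^{2t}-\bar P^{2t}=\sum_{j=0}^{2t-1}P^j(P-\bar P)\bar P^{2t-1-j}
\]
gives $\|P^{2t}-\bar P^{2t}\|_\infty\leq4tn\kappa$. Together with $|d_i^{-1}-\bar d_i^{-1}|\leq n\kappa$, this proves the first bound.

Let $S$ be the $k$-th block of $\bar D^{-1/2}\bar\cK\bar D^{-1/2}$. It is positive semidefinite, as the Gaussian kernel is, and it is similar to the $k$-th block of $\bar P$. Its eigenvalue $1$ has the unit eigenvector $\phi=(\sqrt{\bar d_i/N_k})_{i\in G_k^*}$, and its other eigenvalues lie in $[0,1-\gamma_k]$. On this block,
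\[
\bar A-B=\bar D^{-1/2}(S^{2t}-\phi\phi^T)\bar D^{-1/2}.
\]
Since $\bar d_i\geq1$, this matrix has operator norm, and hence entries, bounded by $(1-\gamma_k)^{2t}\leq e^{-2t\gamma_k}$. \qed

\appendix

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

Fix $\xi$ and one cluster, and keep the notation of Section~\ref{sec:gap}. Let $L$ denote constants that depend on $\xi$ and the geometric parameters. By Section~\ref{sec:proofmain}, it is enough to show that for large $n$, with probability at least $1-n^{-\xi}$, we have $v\leq L$ on $\cM$ and \eqref{eq:goal} holds. Lemmas~\ref{lem:gap} and~\ref{lem:kde} leave only the window
\[
\log n\leq nh^q\leq c_0\xi\log n,
\]
in which $h\to0$. Below, $o(1)$ refers to $n\to\infty$, at a rate depending only on $\xi$ and the geometric parameters. Steps 1--3 of Section~\ref{sec:gap} still apply. We redo Step 4 with density estimates that are accurate only on average.

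\smallskip
\noindent\textbf{Density estimates.} Put $\Lambda=c_0(\xi+1)\geq2$, and apply Lemma~\ref{lem:kde} with bandwidth $\Lambda h$ and exponent $\xi+1$. For each $x\in\cM$, the function
\[
\psi(\beta)=\log\Big(\frac1{nh^q}\sum_ie^{-\beta\|x-X_i\|^2/(2h^2)}\Big)=\log\hat p_{h/\sqrt\beta}(x)+\frac q2\log\frac{2\pi}\beta
\]
then satisfies $|\psi|\leq L$ at $\beta=\Lambda^{-2}$ and $\beta=2\Lambda^{-2}$. It is nonincreasing and convex, so it is also bounded above and below at $\beta=1,2$. Thus $1/L\leq u,v\leq L$ on $\cM$, with probability at least $1-n^{-\xi-1}$.

For $s\in\{h,h/\sqrt2\}$, the estimate $\hat p_s(x)$ has bias at most $Ch$ and variance at most $C/(nh^q)$, so $\E\int|\hat p_s-p|=o(1)$. Changing one observation changes $\int|\hat p_s-p|$ by at most $3/n$. As in \cite{Devroye}, the bounded differences inequality \cite{McD} shows that this integral exceeds its mean by $n^{-1/4}$ with probability at most $e^{-2\sqrt n/9}$. So, for large $n$, with probability at least $1-n^{-\xi}$ we have both $1/L\leq u,v\leq L$ and $\int(|u-p|+|v-p|)=o(1)$. We work on this event. With $W=Jp^4/u^2$, it follows that
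\begin{equation}\label{eq:Lq}
\|u^2-p^2\|_{L^q}=o(1),\qquad\|W-(q\log2)p^2\|_{L^q}=o(1).
\end{equation}

\noindent\textbf{The left side of \eqref{eq:total}.} Suppose $\|X_i-X_j\|\leq h^{2/3}$. Let $z$ be the midpoint of $X_i$ and $X_j$, and let $y,\ell$ be as in \eqref{eq:pythagoras}. Both points lie within $h^{2/3}$ of $y$, so (G3) gives
\[
\ell^2=\tfrac12\langle X_i-y,z-y\rangle+\tfrac12\langle X_j-y,z-y\rangle\leq\ell h^{4/3}/(2\tau).
\]
Hence $\ell/h=o(1)$, and \eqref{eq:pythagoras} and \eqref{eq:on} give $\int g_{h/2}(x,z)\,\rd x\geq1-o(1)$. The remaining indices $j$ contribute at most $h^{-q}\exp(-h^{-2/3}/2)=o(1)$ to $v(X_i)\geq1/L$. Integrating \eqref{eq:factor} and summing over $j$, we obtain
\begin{equation}\label{eq:left}
n\int u_iu\geq(1-o(1))\,v(X_i).
\end{equation}

\noindent\textbf{The right side of \eqref{eq:total}.} The Sobolev inequality $\|\varphi\|_{L^{q/(q-1)}}\leq C\int(|\varphi|+\|\nabla\varphi\|)$ holds with a constant depending only on $q$ and the bounds on curvature and injectivity radius \cite[Chapter 3]{Hebey}. For $q=1$ it is the elementary $L^\infty$ bound on a circle. Applying it to $\varphi^2$ and using H\"older's inequality gives
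\begin{equation}\label{eq:sobolev}
\int|b|\varphi^2\leq C\|b\|_{L^q}\int(\varphi^2+\|\nabla\varphi\|^2)\qquad\text{for }b\in L^q,\ \varphi\in H^1.
\end{equation}
Subtract a constant from $f$ so that $\int Fp^2=0$, and put $I=\int F^2p^2$ and $T=4h^{-2}\int Vu^2$. Let $\Phi\in H^1$ solve $-p^{-2}\dv(p^2\nabla\Phi)=F$. By \eqref{eq:poincare}, $\int\|\nabla\Phi\|^2p^2\leq I/\lambda$. Since $\dv\nabla\Phi=-F-2\langle\nabla\log p,\nabla\Phi\rangle$ is in $L^2$, we have $\Phi\in H^2$. Bochner's formula and $\lambda\leq C$ give
\[
\int\|\nabla^2\Phi\|^2=\int(\dv\nabla\Phi)^2-\int{\rm Ric}(\nabla\Phi,\nabla\Phi)\leq CI/\lambda.
\]
By \eqref{eq:gradient} and Cauchy--Schwarz, followed by \eqref{eq:Lq} and \eqref{eq:sobolev} with $\varphi=\|\nabla\Phi\|$,
\[
I^2=\Big(\int\langle\nabla F,\nabla\Phi\rangle p^2\Big)^2\leq T\int W\|\nabla\Phi\|^2\leq(q\log2+o(1))\,TI/\lambda.
\]
Also $\int\|\nabla F\|^2\leq LT$ by \eqref{eq:gradient}. So \eqref{eq:Lq} and \eqref{eq:sobolev} with $\varphi=F$ yield
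\[
\int F^2u^2\leq I+o(1)(I+T)\leq(q\log2+o(1))\,T/\lambda.
\]
Insert this bound, \eqref{eq:left} and \eqref{eq:energy} into \eqref{eq:total} with $a=0$. We get \eqref{eq:goal} with $e^\eps4q\log2+o(1)$ in place of $4q$, and this is less than $4q$ for large $n$. \qed

\section{Necessity of a dependence on $\xi$}\label{app:counter}

Suppose that the statement in Remark~\ref{rem:compare} held with $c_1,c_2,c_3,M_0$ independent of $\xi$. Take three unit circles in $\bR^2$ with uniform densities, so that $q_k=\lambda_1(\cM_k)=1$. Translating the circles changes $\delta$ but none of the constants. Fix $n_1\geq\max\{M_0,24\}$ so large that $h=n_1^{-1/2}$ satisfies \eqref{eq:CYband} for all cluster sizes at least $n_1$, and that $16n_1^3e^{-n_1/2}\leq1/2$.

Let $\Omega$ be the event that the first point of the first cluster is at distance at least $1$ from all other points of that cluster. Then $\Prob(\Omega)=(2/3)^{n_1-1}$. Choose $\xi$ with $3c_3n_1^{-\xi}<\Prob(\Omega)$, which fixes $C_1$ and $C_2$. Let $n_2=n_3=N$ and $t=\lceil n_1^2\log N\rceil$. Since $b_1/12>1/8$, the second term of \eqref{eq:CYcond} is at most $C_1N^{-3}$. So \eqref{eq:CYcond} holds if first $N$ and then $\delta$ is taken large. We show that recovery nevertheless fails on $\Omega$.

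On $\Omega$, testing the variational formula with the indicator of the isolated point gives $\gamma_1\leq2n_1e^{-n_1/2}$. Hence $(1-\gamma_1)^{2t}\geq e^{-4t\gamma_1}\geq N^{-1/2}$. In the notation of Section~\ref{sec:block} for $k=1$, let $\phi'\perp\phi$ be an eigenvector of $S$ with eigenvalue $1-\gamma_1$. Let $y$ be the unit vector proportional to $\bar D^{1/2}\phi'$, extended by zero outside $G_1^*$. Its entries sum to zero. Let $w=(\vone_{G_2^*}-\vone_{G_3^*})/\sqrt{2N}$. Since $\bar d_i\leq n_1$ in the first cluster and $\bar d_i\geq Ne^{-2n_1}$ in the others,
\[
y^T\bar Ay\geq N^{-1/2}/n_1,\qquad w^T\bar Aw\leq e^{2n_1}/N.
\]
By Lemma~\ref{lem:block}, $y^TAy>w^TAw$ throughout $\Omega$ once $N$ and then $\delta$ are large. The matrix $Z^*+(yy^T-ww^T)/n_1$ is feasible for \eqref{eq:sdp}, and its objective value exceeds that of $Z^*$. Thus recovery fails with probability at least $\Prob(\Omega)>c_3K\underline n^{-\xi}$, a contradiction. \qed

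\begin{thebibliography}{99}

\bibitem{BGRV} F. Bunea, C. Giraud, M. Royer, and N. Verzelen. PECOK: a convex optimization approach to variable clustering. arXiv:1606.05100, 2016.

\bibitem{BIK} D. Burago, S. Ivanov, and Y. Kurylev. A graph discretization of the Laplace--Beltrami operator. \emph{J. Spectr. Theory}, 4:675--714, 2014.

\bibitem{CG} J. Calder and N. Garc\'ia Trillos. Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. \emph{Appl. Comput. Harmon. Anal.}, 60:123--175, 2022.

\bibitem{Chavel} I. Chavel. \emph{Riemannian Geometry: A Modern Introduction}. Cambridge University Press, second edition, 2006.

\bibitem{CY} X. Chen and Y. Yang. Diffusion $K$-means clustering on manifolds: provable exact recovery via semidefinite relaxations. \emph{Appl. Comput. Harmon. Anal.}, 52:303--347, 2021. Numbering refers to arXiv:1903.04416.

\bibitem{CCSW} Y. Chen, S. Chewi, A. Salim, and A. Wibisono. Improved analysis for a proximal algorithm for sampling. In \emph{Conference on Learning Theory}, 2022.

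\bibitem{CW} X. Cheng and N. Wu. Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation. \emph{Appl. Comput. Harmon. Anal.}, 61:132--190, 2022.

\bibitem{CL} R. R. Coifman and S. Lafon. Diffusion maps. \emph{Appl. Comput. Harmon. Anal.}, 21:5--30, 2006.

\bibitem{Devroye} L. Devroye. Exponential inequalities in nonparametric estimation. In \emph{Nonparametric Functional Estimation and Related Topics}, pages 31--44. Kluwer, 1991.

\bibitem{Divol} V. Divol. Spectral stability of empirical metric-measure Laplacians. arXiv:2608.23150, 2026.

\bibitem{Federer} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{GGHS} N. Garc\'ia Trillos, M. Gerlach, M. Hein, and D. Slep\v cev. Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator. \emph{Found. Comput. Math.}, 20:827--887, 2020.

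\bibitem{GV} C. Giraud and N. Verzelen. Partial recovery bounds for clustering with the relaxed $K$-means. \emph{Math. Stat. Learn.}, 1:317--374, 2018.

\bibitem{GB} F. G\"obel and G. Blanchard. Volume doubling condition and a local Poincar\'e inequality on unweighted random geometric graphs. arXiv:1907.03192, 2019.

\bibitem{Hebey} E. Hebey. \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}. Courant Lecture Notes 5, 1999.

\bibitem{Inagaki} M. Inagaki. Spectral convergence of graph Laplacians with Ricci curvature bounds and in non-collapsed Ricci limit spaces. arXiv:2506.07427, 2025.

\bibitem{KO} B. Klartag and O. Ordentlich. The strong data processing inequality under the heat flow. arXiv:2406.03427, 2024.

\bibitem{KP} B. Klartag and E. Putterman. Spectral monotonicity under Gaussian convolution. arXiv:2107.09496, 2021.

\bibitem{LWK} J. S. Liu, W. H. Wong, and A. Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika}, 81:27--40, 1994.

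\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{Nadaraya} E. A. Nadaraya. On estimating regression. \emph{Theory Probab. Appl.}, 9:141--142, 1964.

\bibitem{NSW} P. Niyogi, S. Smale, and S. Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.}, 39:419--441, 2008.

\bibitem{PW} J. Peng and Y. Wei. Approximating $K$-means-type clustering via semidefinite programming. \emph{SIAM J. Optim.}, 18:186--205, 2007.

\bibitem{Watson} G. S. Watson. Smooth regression analysis. \emph{Sankhy\=a Ser. A}, 26:359--372, 1964.

\end{thebibliography}

\end{document}
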